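\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\oE}{\overline{E}}

\title{The exact $R_\infty$-nilpotency index of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
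\maketitle

\begin{abstract}
The $R_\infty$-nilpotency index of every non-abelian right-angled Artin group is determined by a formula in terms of the defining graph. The same formula holds for the quotients by the second and higher derived subgroups. It is also shown that, for each fixed $c\geq 2$, deciding from the graph whether the $c$-step nilpotent quotient has the $R_\infty$-property is coNP-complete, and all possible positions of the index between Witdouck's lower and upper bounds are listed.
\end{abstract}

\section{Introduction and results}

An automorphism $\varphi$ of a group $G$ defines an action of $G$ on itself by $z\cdot x=zx\varphi(z)^{-1}$. The number of orbits is the \emph{Reidemeister number} $R(\varphi)$, and $G$ has the \emph{$R_\infty$-property} if $R(\varphi)=\infty$ for all $\varphi\in\Aut(G)$. These notions come from Nielsen theory: on a compact nilmanifold whose fundamental group has this property, each homeomorphism can be deformed to a map without fixed points. Write $\gamma_i(G)$ for the lower central series and $G^{(d)}$ for the derived series, with $G^{(2)}=G''$. Following Dekimpe and Gon\c{c}alves \cite{DG16}, the \emph{$R_\infty$-nilpotency index} of $G$ is the smallest $c$ for which $G/\gamma_{c+1}(G)$ has the $R_\infty$-property. Passing to the quotient by a characteristic subgroup cannot increase a Reidemeister number. So if the index is finite, then $G$ and all later quotients in the lower central series have the property as well.

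Let $\Gamma=(V,E)$ be a finite simple graph, called \emph{non-empty} if $E\neq\emptyset$. We use the convention of \cite{Wit}, in which \emph{non-adjacent} vertices commute. The right-angled Artin group (RAAG) of $\Gamma$ and its nilpotent quotients are
\[
A(\Gamma)=\langle V\mid [v,w]=1\text{ if }\{v,w\}\notin E\rangle,\qquad A(\Gamma,c)=A(\Gamma)/\gamma_{c+1}(A(\Gamma)).
\]
Two vertices are equivalent if they are equal or if their transposition is an automorphism of $\Gamma$. The classes are the \emph{coherent components}, and $\Lambda$ is the set of all of them. Each component is a clique or an independent set, and between two components either all edges are present or none is. The \emph{quotient graph} $\oG$ has vertex set $\Lambda$, and $\{\lambda,\mu\}$ belongs to its edge set $\oE$ if some vertex of $\lambda$ is adjacent to some vertex of $\mu$. Cliques of size at least two give loops, which count as edges throughout. Automorphisms of $\oG$ are required to preserve the sizes $|\lambda|$.

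The free group of rank $r\geq2$ has index $2r$ \cite{DG14}. Dekimpe and Senden \cite{DS} obtained the $R_\infty$-property for several classes of RAAGs, and Dekimpe and Lathouwers \cite{DL} studied the groups $A(\Gamma,2)$. Witdouck \cite[Theorem 1.6]{Wit} then proved that for every non-empty graph the index of $A(\Gamma)$ lies between
\[
\xi(\Gamma)=\min_{\{\lambda,\mu\}\in\oE}\big(|\lambda|+|\mu|\big)
\quad\text{and}\quad
\Xi(\Gamma)=\min_{\{\lambda,\mu\}\in\oE}
\begin{cases}
|\lambda|+|\mu|+\max\{|\lambda|,|\mu|\}&\text{if }\lambda\neq\mu,\\
2|\lambda|&\text{if }\lambda=\mu.
\end{cases}
\]
He also showed that the index is $2$ when all components are singletons, and asked which graphs have index $2$ \cite[Theorem 1.4, Question 5.3]{Wit}. Later work treats groups commensurable with $A(\Gamma,c)$ \cite{LW} and gives another proof of the $R_\infty$-property for $A(\Gamma)$ itself \cite{FIMSW}. As far as we know, the bounds $\xi$ and $\Xi$ have not been improved. In this paper we determine the index for all graphs.

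For $\psi\in\Aut(\oG)$ and $\lambda\in\Lambda$, let $k(\lambda)$ be the length of the $\psi$-orbit of $\lambda$. The \emph{level} $\nu(\lambda)$ is the exponent of the largest power of $2$ that divides $k(\lambda)$. We say that an orbit \emph{contains an edge} if some edge of $\oG$, possibly a loop, has both ends in it.

\begin{definition}\label{def:signed}
A \emph{signed automorphism} of $\oG$ is a pair $(\psi,\eps)$, where $\psi\in\Aut(\oG)$ and $\eps:\Lambda\to\{\pm1\}$ is constant on the orbits of $\psi$. It is \emph{admissible} if $\eps(\lambda)=-1$ whenever $|\lambda|=1$ or the orbit of $\lambda$ contains an edge. We say that $\lambda$ \emph{dominates} $\mu$ if $\eps(\lambda)=-1$ and
\[
\nu(\lambda)>\nu(\mu)\qquad\text{or}\qquad\big(\nu(\lambda)=\nu(\mu)\text{ and }\eps(\mu)=1\big).
\]
The \emph{cost} of an edge $\{\lambda,\mu\}\in\oE$ is
\[
w_{\psi,\eps}(\lambda,\mu)=
\begin{cases}
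2|\lambda|+|\mu|&\text{if $\lambda$ dominates $\mu$},\\
|\lambda|+2|\mu|&\text{if $\mu$ dominates $\lambda$},\\
|\lambda|+|\mu|&\text{otherwise}.
\end{cases}
\]
\end{definition}

The constant sign $-1$ is admissible for every $\psi$. For a non-empty graph we can therefore put
\[
\iota(\Gamma)=\max_{(\psi,\eps)\text{ admissible}}\ \ \min_{\{\lambda,\mu\}\in\oE}\ w_{\psi,\eps}(\lambda,\mu).
\]
The inequalities $\xi(\Gamma)\leq\iota(\Gamma)\leq\Xi(\Gamma)$ are immediate. Our main result is the following.

\begin{theorem}\label{thm:main}
For every non-empty graph $\Gamma$, the $R_\infty$-nilpotency index of $A(\Gamma)$ equals $\iota(\Gamma)$. The same holds for $A(\Gamma)/A(\Gamma)^{(d)}$ for every $d\geq2$.
\end{theorem}

In particular, the maximal metabelian quotient of a non-abelian RAAG has the $R_\infty$-property. For free groups this is due to Dekimpe and Gon\c{c}alves \cite{DG14}. Theorem \ref{thm:main} also answers Witdouck's question. Call a vertex \emph{single} if it forms a coherent component on its own.

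\begin{cor}\label{cor:two}
The group $A(\Gamma)$ has $R_\infty$-nilpotency index $2$ if and only if for every $\theta\in\Aut(\Gamma)$ there are two adjacent single vertices whose $\theta$-orbits have lengths with the same $2$-adic valuation.
\end{cor}

The symmetries of the graph do affect the index. For instance, the free product of $\Z^2*\Z^2$ with $r$ copies of $\Z^3$ has index $5$ for odd $r$ and index $6$ for even $r$ (Proposition \ref{prop:freeproduct}). Since $\xi$ and $\Xi$ can be computed in polynomial time, one may still hope for an equally simple expression for $\iota$. The next theorem rules this out, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Fix $c\geq2$. The problem of deciding, given $\Gamma$, whether $A(\Gamma,c)$ has the $R_\infty$-property is coNP-complete. It remains coNP-hard for connected graphs with $\xi(\Gamma)=c$ and $\Xi(\Gamma)=\max\{3,2c-2\}$ whose index is one of these two numbers.
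\end{theorem}

One always has $\Xi<2\xi$. Taking $c$ large in Theorem \ref{thm:hard} shows that this factor $2$ is optimal: unless $\mathrm P=\mathrm{NP}$, there is no $\delta>0$ for which lower and upper bounds with ratio at most $2-\delta$ can be computed in polynomial time. Finally, we describe all relations between the index and the two bounds.

\begin{theorem}\label{thm:triples}
A triple of integers $(l,c,u)$ equals $(\xi(\Gamma),\iota(\Gamma),\Xi(\Gamma))$ for some non-empty graph $\Gamma$ if and only if the following hold:
\begin{enumerate}[label=(\roman*)]
\item $2\leq l\leq c\leq u\leq 2l-1$ and $u\geq3$;
\item $u$ is even or $2u\geq3l$;
\item if $u=2l-1$ and $l\geq3$, then $c>l$.
\end{enumerate}
\end{theorem}

We build on the normal form for automorphisms from \cite[Section 3]{Wit}. Our upper bound follows the method of \cite[Section 6.2]{Wit}, where fixed vectors are obtained as brackets of eigenvectors and the costs of edges between different orbits already appear in the case distinction. What we add there is the admissibility condition and the passage to the metabelian quotient. The main new step is the matching lower bound for an arbitrary signed automorphism; the lower bound $\xi$ in \cite{Wit} uses only $\psi=\Id$ and $\eps=-1$.

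\section{Reduction to the graded Lie algebra}

In this section we collect the known results on which the proof depends. For a group $G$, let $\gr(G)=\bigoplus_i\gamma_i(G)/\gamma_{i+1}(G)$ be its graded Lie ring.

\begin{lemma}[\cite{Rom,DG14}; see {\cite[Lemma 2.3]{Wit}}]\label{lem:eigen}
An automorphism $\varphi$ of a finitely generated nilpotent group $G$ satisfies $R(\varphi)=\infty$ if and only if the induced map on $\gr(G)\otimes\C$ has eigenvalue $1$.
\end{lemma}

Let $L=\bigoplus_{d\geq1}L_d$ be the complex Lie algebra with generators $V$ in degree one and relations $[v,w]=0$ for $\{v,w\}\notin E$. Thus $L_1=\C^V$, and $L_2$ has a basis consisting of one bracket $[v,w]$ for each edge. Put $L''=[[L,L],[L,L]]$, a graded ideal contained in degrees at least $4$. The identity on $V$ induces isomorphisms of graded Lie algebras
\begin{equation}\label{eq:gr}
\gr(A(\Gamma))\otimes\C\cong L,\qquad \gr\big(A(\Gamma)/A(\Gamma)''\big)\otimes\C\cong L/L''.
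\end{equation}
The first is due to Duchamp and Krob \cite{DK} and the second to Papadima and Suciu \cite[Theorem 4.1]{PS}. Dividing either group by its $\gamma_{c+1}$ removes the degrees above $c$.

Let $\mathcal G\leq\GL(\C^V)$ be the group of linear maps that extend to graded automorphisms of $L$. As the relations are quadratic, $\mathcal G$ is the stabiliser of the span of $\{v\wedge w\mid\{v,w\}\notin E\}$ in $\bigwedge^2\C^V$. So $\mathcal G$ is a linear algebraic group defined over $\Q$, and each $L_d$ and $(L/L'')_d$ is an algebraic representation of it. It contains every invertible map that preserves the span of each coherent component. Its full structure is described in \cite{DaM,DeM,DW}.

Number the vertices of each component as $\lambda=\{v_{\lambda1},\dots,v_{\lambda|\lambda|}\}$. Let $\psi\in\Aut(\oG)$. For an orbit $\sigma$ of $\psi$, write $k_\sigma$ for its length and $n_\sigma$ for the common size of its components, and list it as $\lambda_1,\dots,\lambda_{k_\sigma}$ with $\psi(\lambda_j)=\lambda_{j+1}$. Given a family $B=(B_\sigma)_\sigma$ with $B_\sigma\in\GL(n_\sigma,\C)$, define $T(\psi,B)\in\mathcal G$ as follows. It sends $v_{\lambda_ji}$ to $v_{\lambda_{j+1}i}$ for $j<k_\sigma$, and it maps the span of $\lambda_{k_\sigma}$ to the span of $\lambda_1$ by the matrix $B_\sigma$. Replacing each $B_\sigma$ by $Q_\sigma B_\sigma Q_\sigma^{-1}$ replaces $T(\psi,B)$ by a conjugate in $\mathcal G$, namely under the map that acts by $Q_\sigma$ on each component of $\sigma$.

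\begin{prop}[{\cite[Lemmas 3.6 and 3.9]{Wit}}]\label{prop:normal}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $g\in\mathcal G(\Q)$ be semisimple, and assume that its characteristic polynomial has integer coefficients and constant term $\pm1$. Then $g$ is conjugate in $\mathcal G(\Q)$ to some $T(\psi,B)$ with all $B_\sigma\in\GL(n_\sigma,\Z)$ semisimple.
\item If $c\geq2$ and all $B_\sigma$ lie in $\GL(n_\sigma,\Z)$, then some automorphism of $A(\Gamma,c)$ induces $T(\psi,B)$ on $L_1$.
\end{enumerate}
\end{prop}

\section{Signed automorphisms and their eigenvectors}

We now attach linear maps to a signed automorphism $(\psi,\eps)$. Write $\eps_\sigma$ and $\nu_\sigma$ for the sign and the level of the components in an orbit $\sigma$.

\begin{definition}
A \emph{diagonal model} of $(\psi,\eps)$ is a map $f=T(\psi,B)$ with $B_\sigma=\diag(\alpha_{\sigma1},\dots,\alpha_{\sigma n_\sigma})$ and $\det B_\sigma=\eps_\sigma$ for each orbit $\sigma$.
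\end{definition}

Let $f$ be a diagonal model, $\lambda\in\sigma$ and $1\leq i\leq n_\sigma$. Then $f(v_{\lambda i})$ is a non-zero multiple of $v_{\psi(\lambda)i}$, and $f^{k_\sigma}(v_{\lambda i})=\alpha_{\sigma i}v_{\lambda i}$. For each root $z$ of $z^{k_\sigma}=\alpha_{\sigma i}$, the vector
\begin{equation}\label{eq:vec}
x(\lambda,i,z)=\sum_{m=0}^{k_\sigma-1}z^{-m}f^m(v_{\lambda i})
\end{equation}
is therefore an eigenvector with eigenvalue $z$. Its \emph{support}, the set of vertices with non-zero coefficient, is exactly $\{v_{\mu i}\mid\mu\in\sigma\}$. Taking one $\lambda$ from each orbit and all $i$ and $z$ gives a basis of $L_1$.

Suppose that $\zeta^{k_\sigma}=\eps_\sigma$. There are $z_1,\dots,z_{n_\sigma}$ with $z_i^{k_\sigma}=\alpha_{\sigma i}$ and $z_1\cdots z_{n_\sigma}=\zeta$: choose all roots but the last one freely, and solve for the last one. We call the list $\big(x(\lambda,i,z_i)\big)_{1\leq i\leq n_\sigma}$ a \emph{packet of $\sigma$ with value $\zeta$}. The next lemma explains the definition of dominance; compare \cite[Lemmas 6.5 and 6.6]{Wit}.

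\begin{lemma}\label{lem:roots}
Let $\lambda,\mu\in\Lambda$, $k=k(\lambda)$ and $l=k(\mu)$.
\begin{enumerate}[label=(\roman*)]
\item If neither component dominates the other, there are $\zeta,\eta$ with $\zeta^k=\eps(\lambda)$, $\eta^l=\eps(\mu)$ and $\zeta\eta=1$.
\item If $\lambda$ dominates $\mu$, there are $\zeta,\zeta',\eta$ with $\zeta^k=(\zeta')^k=\eps(\lambda)$, $\eta^l=\eps(\mu)$ and $\zeta\zeta'\eta=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $M=\lcm(k,l)$. For signs $\delta,\delta'$, the set $\{\zeta\eta\mid\zeta^k=\delta,\ \eta^l=\delta'\}$ is a coset of the group of $M$-th roots of unity. All its elements have $M$-th power $\delta^{M/k}(\delta')^{M/l}$, so it contains $1$ exactly when this sign is $1$.

The quotient $M/k$ is odd if and only if $\nu(\lambda)\geq\nu(\mu)$. Hence $\lambda$ dominates $\mu$ if and only if $\eps(\lambda)^{M/k}=-1$ and $\eps(\mu)^{M/l}=1$. In case (i) these two signs are thus equal, and we take $\delta=\eps(\lambda)$, $\delta'=\eps(\mu)$. In case (ii) we take $\delta=1$, $\delta'=\eps(\mu)$ and obtain $\zeta_0\eta=1$ with $\zeta_0^k=1$. Now let $\zeta$ be any $k$-th root of $\eps(\lambda)$ and put $\zeta'=\zeta_0/\zeta$.
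\end{proof}

\section{Brackets that survive in $L/L''$}

Write $[x_1,\dots,x_d]=[\cdots[[x_1,x_2],x_3],\dots,x_d]$. A bracket of eigenvectors is an eigenvector only if it is non-zero, and the following test will be enough to check this. It plays the role of \cite[Lemma 4.4]{Wit}.

\begin{lemma}\label{lem:nonzero}
Let $V_1,V_2\subset V$ be disjoint sets such that each vertex of $V_1$ is adjacent to each vertex of $V_2$. Let $x_1,\dots,x_d\in L_1$ with $d\geq2$. Assume that the support of each $x_j$ contains exactly one vertex of $V_1\cup V_2$, and that this vertex lies in $V_1$ for $j=1$ and in $V_2$ for $j=2$. Then $[x_1,\dots,x_d]\notin L''$.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the Lie algebra with basis $e,h$ and bracket $[e,h]=e$. Send the vertices of $V_1$ to $h+e$, those of $V_2$ to $h$, and all others to $0$. Non-adjacent vertices have commuting images, so we obtain a homomorphism $\rho:L\to\mathfrak a$. It vanishes on $L''$ because $\mathfrak a''=0$. Each $\rho(x_j)$ is a non-zero multiple of $h+e$ or of $h$, the former for $j=1$ and the latter for $j=2$. Since $[h+e,h]=[e,h]=[e,h+e]=e$, the element $\rho([x_1,\dots,x_d])$ is a non-zero multiple of $e$.
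\end{proof}

\section{The $R_\infty$-nilpotency index of a RAAG}

This section contains the proof of Theorem \ref{thm:main}. The lower bound is proved for $A(\Gamma)$ and the upper bound for its metabelian quotient. Throughout, $\Gamma$ is a non-empty graph.

\subsection{Lower bound}

We first find a model with rational entries that has no eigenvalue $1$ in low degrees. Afterwards we replace it by an integral map.

\begin{prop}\label{prop:generic}
Let $(\psi,\eps)$ be admissible. It has a diagonal model $f$ such that each $B_\sigma$ has distinct eigenvalues and the following holds: if $f$ has eigenvalue $1$ on $L_d$, then some edge of $\oG$ has cost at most $d$.
\end{prop}
\begin{proof}
Choose pairwise distinct primes $p_{\sigma i}$, for all orbits $\sigma$ and $1\leq i<n_\sigma$, and set
\[
\alpha_{\sigma i}=p_{\sigma i}\quad(i<n_\sigma),\qquad \alpha_{\sigma n_\sigma}=\eps_\sigma\prod_{i<n_\sigma}p_{\sigma i}^{-1}.
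\]
For fixed $\sigma$ these numbers are distinct and have product $\eps_\sigma$.

Assume that $f$ has eigenvalue $1$ on $L_d$. This space is spanned by the brackets $[x_1,\dots,x_d]$ of basis vectors \eqref{eq:vec}, and each non-zero such bracket is an eigenvector. So there is a non-zero bracket with $x_j=x(\lambda_j,i_j,z_j)$ and $z_1\cdots z_d=1$. Let $S$ be the set of orbits of the $\lambda_j$, let $M=\lcm\{k_\sigma\mid\sigma\in S\}$, and let $m_{\sigma i}$ be the number of $j$ with $\lambda_j\in\sigma$ and $i_j=i$. Raising $z_1\cdots z_d=1$ to the power $M$ gives
\[
\prod_{\sigma\in S}\prod_{i=1}^{n_\sigma}\alpha_{\sigma i}^{\,m_{\sigma i}M/k_\sigma}=1.
\]
The prime $p_{\sigma i}$ occurs here with exponent $(m_{\sigma i}-m_{\sigma n_\sigma})M/k_\sigma$. Hence, for $\sigma\in S$, all $m_{\sigma i}$ have a common value $m_\sigma\geq1$, and the relation becomes $\prod_{\sigma\in S}\eps_\sigma^{m_\sigma M/k_\sigma}=1$. Let $\nu$ be the highest level of an orbit in $S$. Then $M/k_\sigma$ is odd precisely when $\nu_\sigma=\nu$. With $N=\{\sigma\in S\mid\nu_\sigma=\nu,\ \eps_\sigma=-1\}$, we conclude that
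\begin{equation}\label{eq:parity}
d=\sum_{\sigma\in S}m_\sigma n_\sigma\qquad\text{and}\qquad\sum_{\sigma\in N}m_\sigma\ \text{ is even}.
\end{equation}

Suppose first that $S=\{\sigma\}$. If $d=1$, then $n_\sigma=1$. If $d\geq2$, then $[x_1,x_2]\neq0$, so $\sigma$ contains an edge. In both cases admissibility gives $\eps_\sigma=-1$. By \eqref{eq:parity}, $m_\sigma$ is even and $d\geq2n_\sigma\geq2$. Thus $\sigma$ does contain an edge, and its cost is $2n_\sigma\leq d$.

Suppose now that $|S|\geq2$. We claim that each $\sigma\in S$ is joined by an edge of $\oG$ to another orbit in $S$. If not, divide the $x_j$ into those that belong to $\sigma$ and the rest. Both classes are non-empty, and vectors in different classes commute. The first $x_j$ that is not in the class of $x_1$ then commutes with $x_1,\dots,x_{j-1}$, so the bracket vanishes. This proves the claim, and two cases remain.
\begin{itemize}
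\item $N=\emptyset$. Take $\sigma\in S$ of level $\nu$ and an edge joining it to another orbit $\tau\in S$. The end in $\sigma$ does not dominate, because $\eps_\sigma=1$. The end in $\tau$ does not dominate either, since that would force $\tau\in N$. The cost is $n_\sigma+n_\tau\leq d$.
\item $N\neq\emptyset$. Take $\sigma\in N$ with $n_\sigma$ minimal and an edge joining it to another orbit $\tau\in S$. If $\tau\in N$, neither end dominates and the cost is $n_\sigma+n_\tau\leq d$. If $\tau\notin N$, the end in $\sigma$ dominates and the cost is $2n_\sigma+n_\tau$. By \eqref{eq:parity} and the choice of $\sigma$,
\[
d\geq n_\tau+n_\sigma\sum_{\sigma'\in N}m_{\sigma'}\geq n_\tau+2n_\sigma.\qedhere
\]
\end{itemize}
\end{proof}

To pass to integer matrices we regard the relevant determinant as a polynomial in the coefficients of characteristic polynomials. This point of view is familiar from the study of Reidemeister spectra of free nilpotent groups; see for example \cite{Sen}.

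\begin{theorem}\label{thm:lower}
If $1\leq c<\iota(\Gamma)$, then $A(\Gamma,c)$ does not have the $R_\infty$-property.
\end{theorem}
\begin{proof}
For $c=1$ use the automorphism $-\Id$ of $\Z^V$. Let $c\geq2$, and choose an admissible $(\psi,\eps)$ for which all edges have cost greater than $c$. For a tuple of complex numbers $t=(t_{\sigma i})_{\sigma,\,1\leq i<n_\sigma}$, let $C_\sigma(t)$ be the companion matrix of
\[
X^{n_\sigma}+\sum_{i=1}^{n_\sigma-1}t_{\sigma i}X^i+(-1)^{n_\sigma}\eps_\sigma.
\]
Its determinant is $\eps_\sigma$. The function
\[
D(t)=\det\big(T(\psi,C(t))-\Id\ \big|\ L_1\oplus\dots\oplus L_c\big)
\]
is a polynomial in $t$, because the matrix of $g\in\mathcal G$ on $L_d$ is polynomial in the entries of $g$.

Let $f=T(\psi,B)$ be the model from Proposition \ref{prop:generic}, and choose $t$ so that $C_\sigma(t)$ and $B_\sigma$ have the same characteristic polynomial for each $\sigma$. The eigenvalues of $B_\sigma$ are distinct, so these two matrices are conjugate. Hence $T(\psi,C(t))$ is conjugate to $f$ in $\mathcal G$, and $D(t)\neq0$.

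As $D$ is not the zero polynomial, there is an integer tuple $t'$ with $D(t')\neq0$. All $C_\sigma(t')$ lie in $\GL(n_\sigma,\Z)$, so Proposition \ref{prop:normal}(ii) provides an automorphism $\varphi$ of $A(\Gamma,c)$ inducing $T(\psi,C(t'))$. By \eqref{eq:gr} and Lemma \ref{lem:eigen}, $R(\varphi)$ is finite.
\end{proof}

\subsection{Upper bound}

Here the signed automorphism comes from an arbitrary group automorphism, so it need not be admissible.

\begin{prop}\label{prop:fixed}
Let $f$ be a diagonal model of any signed automorphism $(\psi,\eps)$.
\begin{enumerate}[label=(\roman*)]
\item If $\eps(\lambda)=1$, and $|\lambda|=1$ or the orbit of $\lambda$ contains an edge, then $f$ has eigenvalue $1$ on $(L/L'')_{|\lambda|}$.
\item For each $\{\lambda,\mu\}\in\oE$, the map $f$ has eigenvalue $1$ on $(L/L'')_d$ for some $d\leq w_{\psi,\eps}(\lambda,\mu)$.
\end{enumerate}
\end{prop}
\begin{proof}
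If $|\lambda|=1$ and $\eps(\lambda)=1$, then $x(\lambda,1,1)$ is a non-zero fixed vector. This proves (i) for singletons. For the rest, let $\{\lambda,\mu\}$ be an edge, let $\sigma$ and $\tau$ be the orbits of its ends, and put $n=n_\sigma$, $k=k_\sigma$.

\emph{Case 1: $\sigma=\tau$ and $n\geq2$.} Take $V_1=\{v_{\lambda1}\}$ and $V_2=\{v_{\mu2},\dots,v_{\mu n}\}$. These sets are disjoint and completely joined, whether or not $\lambda=\mu$. The $i$-th vector in a packet of $\sigma$ has exactly one vertex of $V_1\cup V_2$ in its support, and this vertex is in $V_1$ only for $i=1$. By Lemma \ref{lem:nonzero}, the bracket of the vectors in one or more packets, taken in order, is non-zero in $L/L''$. Its eigenvalue is the product of the values of the packets. If $\eps_\sigma=1$, one packet with value $1$ gives a fixed vector of degree $n$, which completes the proof of (i). For either sign, two packets with values $\zeta$ and $\zeta^{-1}$, where $\zeta^k=\eps_\sigma$, give a fixed vector of degree $2n=w_{\psi,\eps}(\lambda,\mu)$.

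\emph{Case 2: $\sigma=\tau$ and $n=1$.} By (i) we may assume $\eps_\sigma=-1$. A singleton carries no loop, so $\mu=\psi^j(\lambda)$ with $0<j<k$. Write $\lambda=\{v\}$ and $z=\exp(\pi\sqrt{-1}/k)$. Both $z$ and $z^{-1}$ are $k$-th roots of $-1$, and $f$ fixes
\[
\big[x(\lambda,1,z),\,x(\lambda,1,z^{-1})\big]=\sum_{0\leq m<m'<k}\big(z^{m'-m}-z^{m-m'}\big)\,[f^m(v),f^{m'}(v)].
\]
The non-zero brackets on the right belong to distinct edges and are thus linearly independent. One of them is $[v,f^j(v)]$, with coefficient $z^j-z^{-j}\neq0$. We have found a non-zero fixed vector in $L_2=(L/L'')_2$, and the cost of the edge is $2$.

\emph{Case 3: $\sigma\neq\tau$.} Take $V_1=\lambda$ and $V_2=\mu$. The support of a vector in a packet of $\sigma$ meets $V_1\cup V_2$ in one vertex, which lies in $V_1$. The same holds for $\tau$ and $V_2$. If neither end dominates, Lemma \ref{lem:roots}(i) gives a packet of $\sigma$ and a packet of $\tau$ whose values have product $1$. If one end dominates, say $\lambda$, Lemma \ref{lem:roots}(ii) gives two packets of $\sigma$ and one of $\tau$ with this property. In both situations the packets consist of $w_{\psi,\eps}(\lambda,\mu)$ vectors in total. Order them so that the first belongs to $\sigma$ and the second to $\tau$. Their bracket is fixed by $f$, and it is non-zero in $L/L''$ by Lemma \ref{lem:nonzero}.
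\end{proof}

\begin{theorem}\label{thm:upper}
For $c=\iota(\Gamma)$, the group $A(\Gamma)/A(\Gamma)''\gamma_{c+1}(A(\Gamma))$ has the $R_\infty$-property.
\end{theorem}
\begin{proof}
Let $\varphi$ be an automorphism of this group and $g\in\GL(\Z^V)$ its action on the abelianization. By \eqref{eq:gr}, $\varphi$ induces an automorphism of $\bigoplus_{d\leq c}(L/L'')_d$. Since $c\geq2$ and $(L/L'')_2=L_2$, we have $g\in\mathcal G(\Q)$, and the induced automorphism is the one determined by $g$.

The semisimple part of $g$ lies in $\mathcal G(\Q)$ and has the same characteristic polynomial as $g$ in every algebraic representation. Apply Proposition \ref{prop:normal}(i) to it and diagonalize the matrices $B_\sigma$ over $\C$. This gives a diagonal model $f$ of a signed automorphism $(\psi,\eps)$, with the same eigenvalues as $g$ on each $(L/L'')_d$. By Lemma \ref{lem:eigen}, it suffices to find an eigenvalue $1$ of $f$ in a degree $d\leq c$.

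Define $\eps'$ to be $-1$ on all orbits that consist of singletons or contain an edge, and to be $\eps$ elsewhere. Then $(\psi,\eps')$ is admissible, so some edge satisfies $w_{\psi,\eps'}(\lambda,\mu)\leq c$. If $\eps$ and $\eps'$ agree on $\lambda$ and on $\mu$, then $w_{\psi,\eps}(\lambda,\mu)\leq c$ and Proposition \ref{prop:fixed}(ii) applies. If they differ, say on $\lambda$, then Proposition \ref{prop:fixed}(i) gives an eigenvalue $1$ in degree $|\lambda|\leq w_{\psi,\eps'}(\lambda,\mu)\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be $A(\Gamma)$ or $A(\Gamma)/A(\Gamma)^{(d)}$ with $d\geq2$, and put $G_c=G/\gamma_{c+1}(G)$. The group $G_c$ is a quotient of $A(\Gamma,c)$ by a characteristic subgroup. By Theorem \ref{thm:lower}, it does not have the $R_\infty$-property if $c<\iota(\Gamma)$. For $c=\iota(\Gamma)$, the quotient $G_c/G_c''$ is the group in Theorem \ref{thm:upper}, so $G_c$ has the property.
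\end{proof}

\section{Special classes of graphs}

We start with the graphs of index $2$. For graphs in which all vertices are single, the condition in Corollary \ref{cor:two} is the one verified in \cite[Proposition 5.2]{Wit}.

\begin{proof}[Proof of Corollary \ref{cor:two}]
If $E=\emptyset$, both statements are false, so let $\Gamma$ be non-empty. An admissible sign is $-1$ on singletons. Hence an edge has cost $2$ exactly when it joins two singletons of equal level, and all other edges cost more. Every $\psi\in\Aut(\oG)$ has an admissible sign. Moreover, the natural map $\Aut(\Gamma)\to\Aut(\oG)$ is surjective and preserves the orbit lengths of single vertices. The claim now follows from Theorem \ref{thm:main}.
\end{proof}

When $\oG$ has no symmetry of order two, only the signs play a role.

\begin{cor}
Let $\Gamma$ be non-empty and assume that $\Aut(\oG)$ has odd order. Then $A(\Gamma,c)$ fails to have the $R_\infty$-property if and only if there is a set $N\subset\Lambda$ such that
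\begin{enumerate}[label=(\roman*)]
\item $N$ contains all singletons and all components with a loop;
\item each edge whose end sizes add up to at most $c$ joins some $\lambda\in N$ to some $\mu\notin N$ with $2|\lambda|+|\mu|>c$.
\end{enumerate}
For such graphs the index can be computed in polynomial time.
\end{cor}
\begin{proof}
All levels are $0$. Replacing $\psi$ by the identity therefore changes no cost and preserves admissibility. With $N=\eps^{-1}(-1)$, condition (i) says that $(\Id,\eps)$ is admissible, and (ii) says that all costs exceed $c$. Each constraint involves at most two components, so the existence of $N$ is an instance of 2-SAT. Only the values $c\leq2|V|$ have to be tested.
\end{proof}

The formula can also be evaluated for graphs with many symmetries.

\begin{prop}\label{prop:freeproduct}
Let $s\geq2$ and $2\leq n_1\leq\dots\leq n_s$. Let $n_*$ be the least integer that occurs an odd number of times among $n_3,\dots,n_s$. The $R_\infty$-nilpotency index of $\Z^{n_1}*\dots*\Z^{n_s}$ is
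\[
\min\{n_1+2n_2,\ 2n_3,\ n_2+n_*\},
\]
where a term is omitted if $n_3$ or $n_*$ does not exist.
\end{prop}
\begin{proof}
The quotient graph is complete without loops, on components $\lambda_1,\dots,\lambda_s$ of sizes $n_1,\dots,n_s$. Let $(\psi,\eps)$ be admissible. The edge $\{\lambda_1,\lambda_2\}$ costs at most $n_1+2n_2$. If $\psi$ moves $\lambda_j$, the edge $\{\lambda_j,\psi(\lambda_j)\}$ costs $2n_j$. For $j\leq2$ this is at most the claimed value, so assume that $\lambda_1$ and $\lambda_2$ are fixed. If some $\lambda_j$ with $j\geq3$ has level $0$, then two of $\lambda_1,\lambda_2,\lambda_j$ have equal sign and level, which gives an edge of cost at most $n_2+n_j$. Thus some edge costs at most $2n_3$, whether or not $\lambda_3$ is moved. Furthermore, some $\lambda_j$ with $j\geq3$ and $n_j=n_*$ has an orbit of odd length, so some edge costs at most $n_2+n_*$.

Conversely, let $\psi$ fix $\lambda_1$ and $\lambda_2$ and interchange as many disjoint pairs of equal size among $\lambda_3,\dots,\lambda_s$ as possible. Let $\eps$ be $1$ on $\lambda_1$ and $-1$ elsewhere; this is admissible. The edges at $\lambda_1$ cost at least $n_1+2n_2$. For $j\geq3$, the edge $\{\lambda_2,\lambda_j\}$ costs $n_2+2n_j\geq2n_3$ if $\lambda_j$ is moved, and $n_2+n_j\geq n_2+n_*$ if it is fixed. All remaining edges cost at least $2n_3$.
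\end{proof}

\section{The index between the bounds $\xi$ and $\Xi$}

In this section we prove Theorems \ref{thm:hard} and \ref{thm:triples}. Our graphs will be assembled from disjoint \emph{blocks}, each a clique or an independent set. To \emph{join} two blocks means to add all edges between them. Each block lies in one coherent component. If any two blocks are \emph{separated}, in the sense that a third block is joined to exactly one of them, then the blocks are the coherent components.

\subsection{Complexity}

We use the problem \textsc{Set Splitting}. An instance is a non-empty list of subsets $C_1,\dots,C_m$ of $\{1,\dots,r\}$, each of size $2$ or $3$, and we may assume that they cover $\{1,\dots,r\}$. The question is whether there is a \emph{splitting}, that is, a vector $t\in\F_2^r$ that is non-constant on every $C_j$. This problem is NP-complete \cite[Problem SP4]{GJ}. The idea of encoding such a problem by fixed-point-free elements of a $2$-group goes back to Lubiw \cite{Lub}; see also Cameron and Wu \cite{CW}.

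Fix $c\geq2$. For $s\in\F_2^{C_j}$, let $\bar s$ be its class modulo the constant vectors. Define a graph $\Gamma_c(C_1,\dots,C_m)$ with the following blocks:
\begin{itemize}
\item an independent set $P_{i,b}$ of size $2c+i$, for $1\leq i\leq r$ and $b\in\F_2$;
\item an independent set $Q_{j,s}$ of size $2c+r+j$, for $1\leq j\leq m$ and $s\in\F_2^{C_j}$;
\item a clique $Y_{j,\bar s}$ of size $c-1$, for each $j$ and each class $\bar s$;
\item one further vertex $H$.
\end{itemize}
Join $Q_{j,s}$ to $P_{i,s_i}$ for every $i\in C_j$ and to $Y_{j,\bar s}$. Join $H$ to all blocks $Y_{j,\bar s}$. The graph is connected and can be constructed in polynomial time.

\begin{lemma}\label{lem:gadget}
The graph $\Gamma=\Gamma_c(C_1,\dots,C_m)$ has $\xi(\Gamma)=c$ and $\Xi(\Gamma)=\max\{3,2c-2\}$. If a splitting exists, then $\iota(\Gamma)=\Xi(\Gamma)$. Otherwise $\iota(\Gamma)=\xi(\Gamma)$.
\end{lemma}
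\begin{proof}
We first check that any two blocks are separated. For distinct $P_{i,b}$ and $P_{i',b'}$, choose $j$ with $i\in C_j$ and $s$ with $s_i=b$, such that $s_{i'}\neq b'$ in case $i'\in C_j$. Then $Q_{j,s}$ separates them. Two $Q$-blocks are separated by a $P$-block if they have the same $j$, and by a $Y$-block otherwise. A $Y$-block is separated from another $Y$-block or from $H$ by a $Q$-block, and from a $P$-block or $Q$-block by $H$. A $P$-block is separated from a $Q$-block or from $H$ by a $Y$-block. Finally, a $Q$-block is separated from $H$ by a $P$-block. So the blocks are the coherent components.

An automorphism of $\oG$ preserves sizes, so it maps $P_{i,b}$ to $P_{i,b+t_i}$ for some $t\in\F_2^r$, and it preserves the index $j$ of each $Q$-block. Adjacency then forces
\[
Q_{j,s}\mapsto Q_{j,\,s+t|_{C_j}},\qquad Y_{j,\bar s}\mapsto Y_{j,\,\overline{s+t|_{C_j}}},\qquad H\mapsto H.
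\]
Conversely, these rules define an automorphism for every $t$. Under it, $H$ has level $0$. The block $Y_{j,\bar s}$ has level $0$ if $t$ is constant on $C_j$ and level $1$ otherwise.

Every admissible sign is $-1$ on $H$. It is also $-1$ on the $Y$-blocks, which are singletons if $c=2$ and carry loops if $c\geq3$. So the edge $\{H,Y_{j,\bar s}\}$ costs $c$ if $t$ is constant on $C_j$, and $2c-1$ otherwise. The loops, present only for $c\geq3$, cost $2c-2$. Every other edge has an end of size greater than $2c$. All three values in the statement can be read off from this list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
By Theorem \ref{thm:main}, $A(\Gamma,c)$ fails to have the $R_\infty$-property if and only if $E=\emptyset$ or there is an admissible signed automorphism with all costs greater than $c$. The quotient graph can be computed, and such a certificate can be checked, in polynomial time. So the problem lies in coNP. Since $\max\{3,2c-2\}>c$, Lemma \ref{lem:gadget} shows that the graph $\Gamma_c(C_1,\dots,C_m)$ gives a group with the $R_\infty$-property exactly when there is no splitting. These graphs have all the properties required in the theorem.
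\end{proof}

\subsection{Possible values}

We call $(\xi(\Gamma),\iota(\Gamma),\Xi(\Gamma))$ the \emph{triple} of $\Gamma$.

\begin{lemma}\label{lem:union}
The triple of a disjoint union of pairwise non-isomorphic connected non-empty graphs is the coordinatewise minimum of their triples.
\end{lemma}
\begin{proof}
No vertex is isolated, so vertices in different pieces are inequivalent. The quotient graph of the union is thus the disjoint union of the quotient graphs. These are connected, and they are pairwise non-isomorphic because a graph can be recovered from its quotient graph with sizes and loops. An admissible signed automorphism of the union therefore amounts to an independent choice of one on each piece. The claim follows from the definitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triples}]
Let $(l,c,u)$ be the triple of a graph. An edge attaining $\xi$ shows that $u\leq2l-1$. A loop contributes at least $4$ to the minimum defining $\Xi$, and any other edge at least $3$. This gives (i). If $u$ is odd, it is attained on an edge that is not a loop, so $u\geq\frac32(|\lambda|+|\mu|)\geq\frac32l$. This gives (ii).

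For (iii), assume $u=2l-1$ and $l\geq3$. An edge with $|\lambda|+|\mu|=l$ must then have ends of sizes $1$ and $l-1$. No component of size $l-1$ has a loop, since $2l-2<u$. Take $\psi=\Id$, and let $\eps$ be $1$ exactly on the components of size $l-1$. This is admissible. The edges just mentioned cost $l+1$, and all others cost at least $l+1$. Hence $c>l$.

Conversely, let $(l,c,u)$ satisfy (i)--(iii). For $a\geq b\geq1$, let $\Delta_{a,b}$ consist of five independent blocks of sizes $2a+b,\,a,\,b,\,a,\,2a+b$, with consecutive blocks joined. Any two blocks are separated, so $\xi(\Delta_{a,b})=a+b$ and $\Xi(\Delta_{a,b})=2a+b$. For the reflection with constant sign $-1$, all edges cost at least $2a+b$. The triple of $\Delta_{a,b}$ is therefore $(a+b,2a+b,2a+b)$. Consider the following three connected graphs.
\begin{enumerate}
\item The graph $\Delta_{l-1,1}$, with triple $(l,2l-1,2l-1)$.
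\item For even $u$, the complete graph on $u/2\geq2$ vertices, with triple $(u,u,u)$. For odd $u$, the graph $\Delta_{u-l,\,2l-u}$, which exists by (i) and (ii) and has triple $(l,u,u)$.
\item The graph $\Gamma_c(\{1,2\},\{1,3\},\{2,3\})$. There is no splitting, so its triple is $(c,c,\max\{3,2c-2\})$. The last entry is at least $u$: this follows from (i) if $c>l$, and from (i) and (iii) if $c=l$.
\end{enumerate}
Keep one graph of each isomorphism type among these three. By Lemma \ref{lem:union}, their disjoint union has triple $(l,c,u)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} P.~J. Cameron and T.~Wu, The complexity of the weight problem for permutation and matrix groups, \emph{Discrete Math.} 310 (2010).

\bibitem{DaM} S.~G. Dani and M.~G. Mainkar, Anosov automorphisms on compact nilmanifolds associated with graphs, \emph{Trans. Amer. Math. Soc.} 357 (2005), 2235--2251.

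\bibitem{DG14} K.~Dekimpe and D.~L. Gon\c{c}alves, The $R_\infty$ property for free groups, free nilpotent groups and free solvable groups, \emph{Bull. Lond. Math. Soc.} 46 (2014); arXiv:1303.1346.

\bibitem{DG16} K.~Dekimpe and D.~L. Gon\c{c}alves, The $R_\infty$ property for nilpotent quotients of surface groups, \emph{Trans. London Math. Soc.} 3 (2016); arXiv:1505.07974.

\bibitem{DL} K.~Dekimpe and M.~Lathouwers, The Reidemeister spectrum of 2-step nilpotent groups determined by graphs, \emph{Comm. Algebra} 51 (2023).

\bibitem{DS} K.~Dekimpe and P.~Senden, The $R_\infty$-property for right-angled Artin groups, \emph{Topology Appl.} 293 (2021).

\bibitem{DeM} J.~Der\'e and M.~Mainkar, Anosov diffeomorphisms on infra-nilmanifolds associated to graphs, \emph{Math. Nachr.} 296 (2023).

\bibitem{DW} J.~Der\'e and T.~Witdouck, Classification of $K$-forms in nilpotent Lie algebras associated to graphs, \emph{Comm. Algebra} 51 (2023).

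\bibitem{DK} G.~Duchamp and D.~Krob, The lower central series of the free partially commutative group, \emph{Semigroup Forum} 45 (1992).

\bibitem{FIMSW} F.~Fournier-Facio, H.~Iveson, A.~Martino, W.~Sgobbi and P.~Wong, Property $R_\infty$ for groups with infinitely many ends, arXiv:2504.12002.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{LW} M.~Lathouwers and T.~Witdouck, $R_\infty$-property for groups commensurable to nilpotent quotients of RAAGs, arXiv:2402.15320.

\bibitem{Lub} A.~Lubiw, Some NP-complete problems similar to graph isomorphism, \emph{SIAM J. Comput.} 10 (1981), 11--21.

\bibitem{PS} S.~Papadima and A.~I. Suciu, Algebraic invariants for right-angled Artin groups, \emph{Math. Ann.} 334 (2006); arXiv:math/0412520.

\bibitem{Rom} V.~Roman'kov, Twisted conjugacy classes in nilpotent groups, \emph{J. Pure Appl. Algebra} 215 (2011).

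\bibitem{Sen} P.~Senden, Reidemeister spectra of free nilpotent groups and plethysms of Schur functions, arXiv:2501.02591.

\bibitem{Wit} T.~Witdouck, The $R_\infty$-property for right-angled Artin groups and their nilpotent quotients, arXiv:2304.01077. Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
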